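\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=2cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lem}[Th]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^{N-1}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\eps}{\varepsilon}
\newcommand{\weakto}{\rightharpoonup}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Scattering with a critical Hardy potential]{Scattering for nonlinear Schr\"odinger equations with a critical Hardy potential and other scale-invariant fields}
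\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove scattering in the energy space for
$$i\partial_t u=-\Delta u-\frac{(N-2)^2}{4|x|^2}u\pm|u|^{p-2}u,\qquad 2+\frac4N<p<\frac{2N}{N-2},$$
in every dimension $N\ge3$, with no symmetry or decay assumption on the data. All defocusing solutions scatter, and so do all focusing solutions below the ground state. The same holds for every nonnegative, scale-invariant electromagnetic Schr\"odinger operator in dimension $N\ge2$ whose electric potential is bounded on the unit sphere and whose magnetic potential is transversal and of class $C^2$. In particular, the restrictions on the dimension and on the coupling in the known results for subcritical Hardy potentials are removed. In the focusing case we give a necessary and sufficient condition for scattering, valid at any energy. The proof combines a splitting of bounded sequences in the energy space with a single Strichartz norm, and it requires no estimate for derivatives of the nonlinearity.
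\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the long-time behaviour of finite-energy solutions of
\begin{equation}\label{eq:Hardy}
i\partial_t u=-\Delta u-\mu\frac{u}{|x|^2}-\lambda|u|^{p-2}u\quad\mbox{in }\R\times\R^N,
\end{equation}
where $N\ge3$, the sign is $\lambda=1$ (focusing) or $\lambda=-1$ (defocusing), and the power is \textit{intercritical}, that is, $2+\frac4N<p<2^*:=\frac{2N}{N-2}$. Our main target is the \textit{critical coupling} $\mu=\mu_c:=\frac{(N-2)^2}{4}$, the largest one for which the linear part is bounded from below. An analogous threshold governs the capture of an electron by a polar molecule \cite{LL}. We ask whether every defocusing solution, and every focusing solution below the ground state, behaves for large times like a linear wave.

For $\mu=0$ the answer is positive. The defocusing case is due to Ginibre and Velo \cite{GV} and, in low dimensions, to Nakanishi \cite{Nakanishi}. The focusing case was settled in \cite{DHR,FXC,AN} by the method of Kenig and Merle \cite{KM}. Duyckaerts and Roudenko \cite{DR} then found a scattering criterion which does not restrict the energy; see also \cite{Dinh}.

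For \textit{subcritical} couplings $\mu<\mu_c$ the answer is known in part. Zhang and Zheng \cite{ZZ} treated the defocusing equation for a range of $\mu$, and Killip, Murphy, Visan and Zheng \cite{KMVZ} the focusing cubic equation in $\R^3$. Lu, Miao and Murphy \cite{LMM} covered both signs when $N=3$, $p\le4$ and $\mu<\mu_c$, and otherwise under the conditions
\begin{equation}\label{eq:LMM}
3\le N\le6,\qquad \mu<\mu_c-\Big(\frac{N-2}{2}-\frac1{p-2}\Big)^2 .
\end{equation}
Radial data were considered in \cite{Zheng,GaoXu}. Recent work deals with solutions at the ground state level \cite{YZZ} and with the mass-critical power \cite{Liu}, again for $\mu<\mu_c$.

For $\mu=\mu_c$ the Cauchy problem was solved by Suzuki \cite{Suzuki16}, using the energy method of \cite{OSY}, and the ground state was studied in \cite{MNN}. Linear estimates can be found in \cite{Suzuki16,Mizutani,MSZ}, and an approach to scattering for data of finite variance in \cite{Suzuki19}. To our knowledge, large-data scattering in the energy space has remained open for every $N$ and $p$, and for both signs.

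There are two obstacles. The first is that the energy space $X^1(\R^N)$ is strictly larger than $H^1(\R^N)$, and translations do not act on it. For the stationary equation this was overcome by Bieganowski and Strzelecki \cite[Theorem 4.8]{BS}. They showed that a profile which escapes to infinity belongs to $H^1(\R^N)$ and solves the equation without potential, so that a comparison with that equation rules it out. We carry their idea over to the evolution problem. From a minimizing sequence of solutions we remove one profile at one well-chosen time, in the spirit of Bourgain \cite{Bourgain}. If the profile escapes, it follows the flow without potential, as in \cite{KMVZ}, and hence it scatters. No linear profile decomposition is needed.

The second obstacle is that the arguments of \cite{ZZ,KMVZ,LMM} differentiate the nonlinearity. They rest on the equivalence of Sobolev norms from \cite{KMVZZ}, which is the source of \eqref{eq:LMM}. At $\mu=\mu_c$ this equivalence fails already in $L^2$, and even the ground state lies outside $H^1(\R^N)$ \cite[Theorem 1.1(f)]{BS}. We use instead one Strichartz norm without derivatives, which yields scattering in $L^2(\R^N)$. We then solve the equation backward from the asymptotic state to show that no energy is lost in the limit. This gives convergence in $X^1(\R^N)$. A passage from $L^2$ to $H^1$ scattering through convergence of norms appears, for $\mu=0$ and weighted data, in \cite{BGTV}.

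The proof uses little more than homogeneity and nonnegativity of the linear part. We therefore consider, for $N\ge2$,
\begin{equation}\label{eq:main}
i\partial_t u=Lu-\lambda f(u),\qquad L:=-(\nabla+iA)^2+V,\qquad f(u):=|u|^{p-2}u,
\end{equation}
under the following assumptions, where $2^*:=\infty$ if $N=2$:
\begin{itemize}
\item[(H1)] $A\in C^2(\R^N\setminus\{0\};\R^N)$ is homogeneous of degree $-1$ and $x\cdot A(x)=0$;
\item[(H2)] $V$ is real, homogeneous of degree $-2$, and $V|_{\Sp}\in L^\infty(\Sp)$;
\item[(H3)] $\xi(u):=\int_{\R^N}|\nabla u+iAu|^2+V|u|^2\,dx\ge0$ for all $u\in C_0^\infty(\R^N\setminus\{0\})$;
\item[(H4)] $2+\frac4N<p<2^*$.
\end{itemize}
Examples are \eqref{eq:Hardy} with any $\mu\le\mu_c$, the dipole $V=d\,x_1|x|^{-3}$ up to and including the critical moment $d$, and the Aharonov--Bohm potential. The defocusing Aharonov--Bohm equation in the plane is the subject of \cite{FGLV}, and we claim no priority for that case.

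Let $X^1=X^1(\R^N)$ be the completion of $C_0^\infty(\R^N\setminus\{0\})$ in the norm $\|u\|^2:=\xi(u)+\|u\|_2^2$. We take for $L$ the Friedrichs extension, whose form domain is $X^1$. For \eqref{eq:Hardy} with $\mu=\mu_c$ this is the space used in \cite{BS}. Each $u_0\in X^1$ generates a maximal solution $u\in C((T_-,T_+);X^1)$, which conserves
$$
M(u):=\|u\|_2^2,\qquad E(u):=\frac12\xi(u)-\frac\lambda p\|u\|_p^p ;
$$
see Section \ref{sect:3}. We say that $u$ \textit{scatters forward} if $T_+=\infty$ and $\|u(t)-e^{-itL}u_+\|\to0$ as $t\to\infty$ for some $u_+\in X^1$. Backward scattering is defined likewise.

Put $\gamma:=\frac{N(p-2)}4\in(1,\frac p2)$ and $\sigma:=\frac{p-2\gamma}{2(\gamma-1)}>0$. Let $C_L$ be the best constant in
\begin{equation}\label{eq:GN}
\|u\|_p^p\le C_L\,\xi(u)^\gamma M(u)^{\frac p2-\gamma},\qquad u\in X^1,
\end{equation}
and set
$$
\Theta(u):=M(u)^\sigma\|u\|_p^p,\qquad \Theta_L:=\Big(\frac1{C_L}\Big(\frac p{2\gamma}\Big)^\gamma\Big)^{\frac1{\gamma-1}} .
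$$

\begin{Th}\label{Th:1}
Assume (H1)--(H4), and let $u$ be the maximal solution of \eqref{eq:main} with $u(0)=u_0\in X^1$.
\begin{enumerate}
\item[(a)] If $\lambda=-1$, then $u$ is global and scatters in both directions.
\item[(b)] If $\lambda=1$, then $u$ scatters forward if and only if $\limsup_{t\to T_+}\Theta(u(t))<\Theta_L$.
\item[(c)] If $\lambda=1$ and
\begin{equation}\label{eq:below}
M(u_0)^\sigma E(u_0)<\frac{\gamma-1}p\Theta_L,\qquad M(u_0)^\sigma\xi(u_0)<\frac{2\gamma}p\Theta_L,
\end{equation}
then $u$ is global and scatters in both directions.
\item[(d)] If $u$ scatters forward, then there is $v_+\in H^1(\R^N)$ such that $u(t)-e^{it\Delta}v_+\to0$ in $L^2(\R^N)$ as $t\to\infty$. For $N\ge3$ the convergence holds in $X^1$.
\item[(e)] If $\lambda=-1$, then $u_0\mapsto v_+$ is a bijection from $X^1$ onto $H^1(\R^N)$.
\end{enumerate}
\end{Th}

The second theorem identifies the thresholds and describes the remaining data below the energy level in \eqref{eq:below}. The subscript $\infty$ will always refer to the \textit{limiting problem} $A=0$, $V=0$, for which $X^1=H^1(\R^N)$. By \cite{Weinstein}, $C_\infty$ is attained at the positive radial ground state $Q_\infty$ of $-\Delta Q+Q=f(Q)$, and $\Theta_\infty=\Theta(Q_\infty)$.

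\begin{Th}\label{Th:2}
Assume (H1)--(H4) and let $\lambda=1$.
\begin{enumerate}
\item[(a)] If $V\ge0$, then $\Theta_L=\Theta_\infty$. If $V<0$ on a set of positive measure, then $\Theta_L<\Theta_\infty$, and \eqref{eq:main} has a standing wave $e^{it}Q$ with $\Theta(Q)=\Theta_L$, for which both inequalities in \eqref{eq:below} become equalities.
\item[(b)] If $u_0$ satisfies the first inequality in \eqref{eq:below} but not the second, then $u$ is unbounded in $X^1$ in both time directions. If moreover $|x|u_0\in L^2(\R^N)$, then $T_-$ and $T_+$ are finite.
\end{enumerate}
\end{Th}

Section \ref{sect:2} treats the energy space and the linear flow, and Section \ref{sect:3} the nonlinear flow. The compactness theorem is in Section \ref{sect:4}. Parts (a) and (b) of Theorem \ref{Th:1} are proved in Section \ref{sect:5}, the other parts in Section \ref{sect:6}, and Theorem \ref{Th:2} in Section \ref{sect:7}.

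We write $\|\cdot\|_\ell$ for the norm of $L^\ell=L^\ell(\R^N)$, $(u,v):=\int u\bar v\,dx$, and $a\lesssim b$ for $a\le Cb$. The map $u\mapsto\bar u(-t)$ replaces $A$ by $-A$ and preserves $C_L$, so it is enough to prove statements about one time direction.

\section{Functional setting}\label{sect:2}

Write $x=r\theta$ with $\theta\in\Sp$. For $u\in C_0^\infty(\R^N\setminus\{0\})$ put $v:=r^{\frac{N-2}2}u$, as in \cite[Lemma 2.1]{BS}. Since $A$ is tangent to spheres, an integration by parts gives
\begin{equation}\label{eq:polar}
\xi(u)=\int_0^\infty\Big(\|\partial_rv\|_{L^2(\Sp)}^2+\frac1{r^2}(Hv,v)_{L^2(\Sp)}\Big)r\,dr,
\end{equation}
where $H:=-(\nabla_\theta+iA)^2+V+\frac{(N-2)^2}4$ acts on $\Sp$ and has form domain $H^1(\Sp)$. Taking $v=g(\eps\log r)\psi(\theta)$ and letting $\eps\to0$, we see from (H3) that $H\ge0$.

Let $(\psi_k)$ be an orthonormal basis of eigenfunctions of $H$, with eigenvalues $\nu_k^2$, where $0\le\nu_1\le\nu_2\le\dots$ and $\nu_k\to\infty$. Each $\psi_k$ is bounded, by elliptic regularity. The critical case is $\nu_1=0$. Expanding $v=\sum_kv_k(r)\psi_k(\theta)$, we see that $L$ is the orthogonal sum of the Friedrichs extensions of
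$$
L_\nu:=-\partial_r^2-r^{-1}\partial_r+\nu^2r^{-2}\quad\mbox{in }L^2((0,\infty),r\,dr),\qquad\nu=\nu_k .
$$

Fix $k_0$ such that $\nu_k\ge1$ for $k>k_0$ and $\int_{\Sp}\psi_k\,d\theta\ne0$ for some $k\le k_0$. Let $\Pi$ be the projection onto the span of $\psi_1,\dots,\psi_{k_0}$ in the angular variable, and let $\Pi^\perp:=1-\Pi$. Put $Y:=\{u\in H^1:\ u/|x|\in L^2\}$. As $C_0^\infty(\R^N\setminus\{0\})$ is dense in $Y$, we have $Y\subset X^1$, and on $Y$ the form $\xi$ is given by the integral in (H3). For $N\ge3$ we have $Y=H^1$. Finally, fix a smooth, radial, nondecreasing function $\chi$ with $\chi=0$ for $r\le1$ and $\chi=1$ for $r\ge2$.

\begin{Lem}\label{L:space}
\begin{enumerate}
\item[(a)] For $u\in X^1$ we have $\|\partial_ru+\frac{N-2}{2r}u\|_2^2\le\xi(u)$. Smooth radial functions which are bounded together with their gradient are multipliers of $X^1$. For $\eps>0$, multiplication by $\chi(\cdot/\eps)$ is bounded from $X^1$ to $H^1$ and from $H^1$ to $X^1$.
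\item[(b)] The operator $\Pi^\perp:X^1\to Y$ is bounded.
\item[(c)] For $2\le\ell<2^*$ the embedding $X^1\subset L^\ell$ is continuous and $X^1\subset L^\ell_\loc(\R^N)$ is compact.
\end{enumerate}
\end{Lem}

\begin{proof}
The first two claims in (a) follow from \eqref{eq:polar} and $H\ge0$. The third follows because $A$ and $V$ are bounded on $\{r\ge\eps\}$.

By \eqref{eq:polar}, $\|r^{-1}\Pi^\perp u\|_2^2\le\xi(\Pi^\perp u)\le\xi(u)$. Since $|A|^2+|V|\lesssim r^{-2}$, this also bounds $\nabla\Pi^\perp u$ and proves (b); compare \cite[Lemma 7.1]{BS}.

For (c) it remains to estimate the modes $k\le k_0$. Each $v_k$ is a radial function in $H^1(\R^2)$, and
$$
\int_0^\infty|r^{-\frac{N-2}2}v_k|^\ell r^{N-1}dr=\int_0^\infty|v_k|^\ell r^{-\alpha}\,r\,dr,\qquad\alpha:=\frac{(N-2)(\ell-2)}2\in[0,2).
$$
The H\"older and Sobolev inequalities in $\R^2$ bound this by $C\|u\|^\ell$. Compactness follows from (a) and Rellich's theorem away from the origin, and from the bound in a higher Lebesgue space near the origin.
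\end{proof}

Part (c) and scaling show that $C_L<\infty$. Multiplying \eqref{eq:GN} by $\|u\|_p^{p(\gamma-1)}$, we obtain its equivalent form
\begin{equation}\label{eq:GN2}
\frac{2\gamma}p\|u\|_p^p\le\Big(\frac{\Theta(u)}{\Theta_L}\Big)^{1-\frac1\gamma}\xi(u).
\end{equation}

We use the following classical facts for $\nu\ge0$; see \cite{BDG,Watson}. The Hankel transform $\cH_\nu v(\rho):=\int_0^\infty J_\nu(r\rho)v(r)\,r\,dr$ is a unitary involution of $L^2(r\,dr)$ which turns $L_\nu$ into multiplication by $\rho^2$. For $t>0$ the kernel of $e^{-itL_\nu}$ is $\frac1{2t}e^{-i\pi(\nu+1)/2}e^{i(r^2+\rho^2)/4t}J_\nu(\frac{r\rho}{2t})$. Moreover $|J_\nu|\le1$, and $\int_0^\infty J_\nu(z)^2\frac{dz}z=\frac1{2\nu}$ for $\nu>0$.

Let $\cF_L$ be the unitary operator on $L^2$ which acts by $v_k\mapsto e^{-i\pi(\nu_k+1)/2}\cH_{\nu_k}v_k$. Then $\cF_LL=|x|^2\cF_L$ and, as in \cite{FFFP},
\begin{equation}\label{eq:repr}
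e^{-itL}\phi(x)=(2t)^{-\frac N2}e^{i|x|^2/4t}\,\cF_L\big(e^{i|\cdot|^2/4t}\phi\big)\Big(\frac x{2t}\Big),\qquad t>0.
\end{equation}

Set $q:=p/\gamma$. Then $\frac2q=\frac N2-\frac Np$, and (H4) says exactly that $2<q<p$. For an interval $I$ put
$$
W(I):=L^q(I;L^p),\qquad W'(I):=L^{q'}(I;L^{p'}),\qquad\cD G(t):=\int_0^te^{-i(t-s)L}G(s)\,ds .
$$
The integral is taken in the dual space $X^{-1}$ of $X^1$, which contains $L^{p'}$. The next estimate is known for Hardy potentials \cite{BPST,Suzuki16,Mizutani}; for magnetic potentials see \cite{FFFP,JZ}. We give a proof which covers all operators satisfying (H1)--(H3). Its last step follows the scheme of \cite{RS,BPST}.

\begin{Prop}\label{P:Str}
For every interval $I\ni0$,
$$
\|e^{-itL}\phi\|_{W(\R)}\lesssim\|\phi\|_2,\qquad\|\cD G\|_{W(I)}+\sup_{t\in I}\|\cD G(t)\|_2\lesssim\min\big\{\|G\|_{W'(I)},\|G\|_{L^1(I;L^2)}\big\}.
$$
\end{Prop}

\begin{proof}
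Since $q>2$, the second estimate follows from the first by duality, the Christ--Kiselev lemma \cite{CK} and Minkowski's inequality. We prove the first.

\textbf{Step 1.} \textit{The low modes.}
On functions $g(r)\psi_k(\theta)$ the operator $\cF_L$ acts, up to a phase, by
$$
Tg(r)=\int_0^\infty K(r\rho)g(\rho)\rho^{N-1}d\rho,\qquad K(z):=z^{-\frac{N-2}2}J_{\nu_k}(z).
$$
Let $T_0$ be the operator obtained by restricting $K$ to $z\le1$. If $2\le\ell<2^*$, then $\frac N\ell>\frac{N-2}2$, so that $z^{N/\ell}K(z)\in L^{\ell/2}((0,1),\frac{dz}z)$. By Young's inequality on the multiplicative group $(0,\infty)$, $T_0$ maps $L^{\ell'}(r^{N-1}dr)$ to $L^\ell(r^{N-1}dr)$. In particular $T-T_0$ is bounded on $L^2$. Its kernel is bounded, so by interpolation it maps $L^{p'}$ to $L^p$.

Thus $\cF_L\Pi:L^{p'}\to L^p$ is bounded, and \eqref{eq:repr} gives $\|e^{-itL}\Pi\phi\|_p\lesssim|t|^{-2/q}\|\phi\|_{p'}$. The $TT^*$ argument and the Hardy--Littlewood--Sobolev inequality yield $\|e^{-itL}\Pi\phi\|_{W(\R)}\lesssim\|\phi\|_2$.

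\textbf{Step 2.} \textit{Smoothing for the high modes.}
For $\nu>0$, Plancherel's theorem in $t$ gives
$$
\int_\R\int_0^\infty|e^{-itL_\nu}v|^2\frac{dr}r\,dt=\pi\int_0^\infty\int_0^\infty J_\nu(r\rho)^2|\cH_\nu v(\rho)|^2\rho\,d\rho\,\frac{dr}r=\frac\pi{2\nu}\|v\|^2_{L^2(r\,dr)} .
$$
Let $\cY_\pm:=L^2(\R\times(0,\infty),r^{N-1}dr\,dt;H^{\pm1/2}(\Sp))$. By interpolation, $\|\sum_kc_k\psi_k\|_{H^{1/2}(\Sp)}^2$ is comparable to $\sum_k(1+\nu_k)|c_k|^2$. Hence
\begin{equation}\label{eq:smooth}
\|r^{-1}e^{-itL}\Pi^\perp\phi\|_{\cY_+}+\|r^{-1}e^{it\Delta}\Pi_\infty^\perp\phi\|_{\cY_+}\lesssim\|\phi\|_2,
\end{equation}
where $\Pi_\infty$ denotes the spherical mean and $\Pi_\infty^\perp:=1-\Pi_\infty$.

\textbf{Step 3.} \textit{Comparison with the free flow.}
The operator $B:=H-H_\infty$ is symmetric and bounded from $H^1(\Sp)$ to $L^2(\Sp)$. By duality and interpolation it is bounded from $H^{1/2}(\Sp)$ to $H^{-1/2}(\Sp)$. For $u,z\in Y$ we have $\xi(u,z)-(\nabla u,\nabla z)=(r^{-1}Bu,r^{-1}z)$.

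Let $\phi\in D(L)$ and $u(t):=e^{-itL}\Pi^\perp\phi$. For a Schwartz function $g$ put $z(s):=e^{i(s-t)\Delta}\Pi_\infty^\perp g$. Both $u$ and $z$ are continuous with values in $Y$, by Lemma \ref{L:space}(b). Differentiating $(u(s),z(s))$, we get
$$
\Pi_\infty^\perp u(t)=e^{it\Delta}\Pi_\infty^\perp u(0)-i\int_0^te^{i(t-s)\Delta}\Pi_\infty^\perp r^{-1}G(s)\,ds,\qquad G:=r^{-1}Bu .
$$
By \eqref{eq:smooth}, $\|G\|_{\cY_-}\lesssim\|\phi\|_2$. By the dual of the free estimate in \eqref{eq:smooth} and the free Strichartz estimate, the same integral taken over all $s\in\R$ defines a bounded map from $\cY_-$ to $W(\R)$. As $q>2$, the Christ--Kiselev lemma gives $\|\Pi_\infty^\perp u\|_{W(\R)}\lesssim\|\phi\|_2$.

Finally, take $k\le k_0$ with $\int\psi_k\,d\theta\ne0$. On each sphere $u$ is orthogonal to $\psi_k$, that is, $(\Pi_\infty u)\int\bar\psi_k\,d\theta=-\int(\Pi_\infty^\perp u)\bar\psi_k\,d\theta$. Hence $\|\Pi_\infty u(t)\|_p\lesssim\|\Pi_\infty^\perp u(t)\|_p$. The density of $D(L)$ in $L^2$ completes the proof.
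\end{proof}

\section{Dynamical setting}\label{sect:3}

A \textit{solution} of \eqref{eq:main} on an interval $I$ belongs to $C(I;X^1)\cap C^1(I;X^{-1})$. A \textit{weak solution} belongs to $L^\infty(I;X^1)\cap W^{1,\infty}(I;X^{-1})$. If $0\in I$, both satisfy $u=e^{-itL}u(0)+i\lambda\cD f(u)$.

We have $\|f(u)-f(v)\|_{p'}\lesssim(\|u\|_p+\|v\|_p)^{p-2}\|u-v\|_p$. Since $2<q<p$, it follows that
\begin{equation}\label{eq:nonlin}
\|f(u)-f(v)\|_{W'(I)}\lesssim b^{p-q}\big(\|u\|_{W(I)}+\|v\|_{W(I)}\big)^{q-2}\|u-v\|_{W(I)}
\end{equation}
whenever $\|u(t)\|_p,\|v(t)\|_p\le b$ on $I$.

If a weak solution satisfies $\|u(t)\|\le R$, then $\|\partial_tu\|_{X^{-1}}\le C(R)$, and so $\|u(t)-u(s)\|_2^2\le C(R)|t-s|$. By Lemma \ref{L:space}(c) and interpolation, there is $\vartheta>0$ such that
\begin{equation}\label{eq:holder}
\|u(t)-u(s)\|_p\le C(R)|t-s|^\vartheta .
\end{equation}
In particular, a solution which is bounded in $X^1$ and lies in $W([0,\infty))$ tends to $0$ in $L^p$ as $t\to\infty$. The same is true of $e^{-itL}\phi$ for $\phi\in X^1$.

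The following result is standard (cf. \cite[Section 3.3]{Cazenave}, \cite{OSY,Suzuki16}). We include the proof because its approximation scheme is needed later.

\begin{Prop}\label{P:LWP}
If $\|u_0\|\le R$, then \eqref{eq:main} has a solution on $[-T,T]$ with $u(0)=u_0$, where $T=T(R)>0$. It is unique among weak solutions, and it conserves $M$ and $E$. In particular, weak solutions are solutions, and a maximal solution which is bounded in $X^1$ on $[0,T_+)$ has $T_+=\infty$.
\end{Prop}

\begin{proof}
Two weak solutions which agree at a point of $I$ satisfy $\|u-v\|_{W(I)}\le C|I|^{1-2/q}\|u-v\|_{W(I)}$, by Proposition \ref{P:Str}. This gives uniqueness. Pairing the equation with $u$ shows that weak solutions conserve $M$.

Let $f_k(z):=\min\{|z|,k\}^{p-2}z$ and $F_k(z):=\int_0^{|z|}f_k(s)\,ds$. By Lemma \ref{L:space}(c), $f_k(u)\to f(u)$ in $L^{p'}$ and $F_k(u)\to|u|^p/p$ in $L^1$, uniformly on bounded subsets of $X^1$. The map $f_k$ is globally Lipschitz on $L^2$. Hence the equation with $f_k$ in place of $f$ and with datum $\mathbf 1_{[0,k]}(L)u_0$ has a solution $u_k\in C(\R;D(L))\cap C^1(\R;L^2)$, which conserves $M$ and $\frac12\xi(u)-\lambda\int F_k(u)\,dx$ \cite[Theorem 3.3.1]{Cazenave}.

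As long as $\|u_k\|\le2R$, the bound \eqref{eq:holder} holds uniformly in $k$, and the conservation laws give $\|u_k(t)\|^2\le R^2+C(R)|t|^\vartheta$. So $\|u_k\|\le2R$ on some interval $[-T(R),T(R)]$. By the Arzel\`a--Ascoli theorem, a subsequence converges in $C([-T,T];L^p_\loc)$, and weakly in $X^1$ for each $t$, to a weak solution $u$.

Since $M(u_k(t))\to M(u_0)=M(u(t))$, we have $u_k(t)\to u(t)$ in $L^2$, and hence in $L^p$. Therefore
$$
\xi(u(t))\le\lim_{k\to\infty}\xi(u_k(t))=2E(u_0)+\frac{2\lambda}p\|u(t)\|_p^p,
$$
that is, $E(u(t))\le E(u_0)$. By uniqueness we may restart the construction at any time and in either direction, so $E$ is constant. Thus $t\mapsto\|u(t)\|$ is continuous, and $u\in C([-T,T];X^1)$. We also obtain
\begin{equation}\label{eq:approx}
u_k(t)\to u(t)\quad\mbox{in }X^1\mbox{ for every }|t|\le T.\qedhere
\end{equation}
\end{proof}

\begin{Lem}\label{L:small}
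For every $m>0$ there are $\eta,C>0$ such that each solution on an interval $I$ with $M(u)\le m$ and $\sup_I\|u(t)\|_p\le\eta$ satisfies $\|u\|_{W(I)}\le C$.
\end{Lem}

\begin{proof}
On each compact interval $I'\subset I$ we have $\|u\|_{W(I')}\lesssim\sqrt m+\eta^{p-q}\|u\|_{W(I')}^{q-1}$. The claim follows by continuity with respect to the endpoints of $I'$.
\end{proof}

\begin{Lem}\label{L:stab}
Let $I_n\ni0$ be compact intervals. Let $z_n:I_n\to L^p$ be uniformly bounded, uniformly equicontinuous, and bounded in $W(I_n)$. Let $(\phi_n)$ be bounded in $X^1$, and suppose that
$$
\|z_n(0)-\phi_n\|_p\to0,\qquad\|z_n-e^{-itL}\phi_n-i\lambda\cD f(z_n)\|_{W(I_n)}\to0 .
$$
Then, for large $n$, the solution $u_n$ with $u_n(0)=\phi_n$ exists on $I_n$, and
$$
\|u_n-z_n\|_{W(I_n)}+\sup_{I_n}\|u_n(t)-z_n(t)\|_p\to0 .
$$
\end{Lem}

\begin{proof}
Let $\|z_n(t)\|_p\le b$. Let $I_n'\ni0$ be the largest subinterval of $I_n$ on which $u_n$ exists and $\|u_n(t)\|_p\le b+1$. By the conservation laws, $u_n$ is bounded in $X^1$ on $I_n'$, uniformly in $n$. Hence $I_n'$ is compact and, by \eqref{eq:holder}, the differences $d_n:=u_n-z_n$ are uniformly equicontinuous in $L^p$.

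Divide $I_n'\cap[0,\infty)$ at points $0=t_0<t_1<\dots$, depending on $n$, into a bounded number of intervals on which the $W$ norm of $z_n$ is at most $\delta$. Suppose that $\|d_n\|_{W([0,t_j])}\to0$. If $\delta=\delta(b)$ is small, Proposition \ref{P:Str} and \eqref{eq:nonlin} give, for $t\in[t_j,t_{j+1}]$,
$$
\|d_n\|_{W([t_j,t])}\le o(1)+\tfrac12\|d_n\|_{W([t_j,t])}+C\|d_n\|_{W([t_j,t])}^{q-1}.
$$
By continuity in $t$, $\|d_n\|_{W([t_j,t_{j+1}])}\to0$. Induction on $j$, and the same argument for negative times, give $\|d_n\|_{W(I_n')}\to0$.

Suppose that $\|d_n(s_n)\|_p\ge\eps$ along a subsequence, with $s_n\in I_n'$. Since $d_n(0)\to0$ in $L^p$, equicontinuity keeps $s_n$ away from $0$, and it yields subintervals of $I_n'$ of fixed length on which $\|d_n\|_p\ge\eps/2$. This is impossible. So $\sup_{I_n'}\|d_n\|_p\to0$, and maximality gives $I_n'=I_n$ for large $n$.
\end{proof}

The next proposition replaces the usual persistence of regularity.

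\begin{Prop}\label{P:upgrade}
A solution on $[0,\infty)$ which is bounded in $X^1$ and belongs to $W([0,\infty))$ scatters forward.
\end{Prop}

\begin{proof}
By \eqref{eq:nonlin}, $f(u)\in W'([0,\infty))$. By Proposition \ref{P:Str}, $e^{itL}u(t)$ converges in $L^2$, and hence weakly in $X^1$, to some $u_+\in X^1$. Since $\|u(t)\|_p\to0$, we have $\xi(e^{itL}u(t))=\xi(u(t))\to2E(u)$. So the convergence is strong in $X^1$ once we know that $2E(u)\le\xi(u_+)$.

Put $\phi_n:=e^{-inL}u_+$. The sequence $u(n)-\phi_n$ is bounded in $X^1$ and tends to $0$ in $L^2$, hence in $L^p$. Lemma \ref{L:stab} therefore applies with $I_n=[-n,0]$ and $z_n=u(n+\cdot)$. The solutions with $u_n(0)=\phi_n$ satisfy $u_n(-n)\to u(0)$ in $L^p$. By the conservation laws $u_n(-n)$ is bounded in $X^1$, so it also converges weakly there. Consequently
$$
E(u)\le\liminf_{n\to\infty}E(u_n(-n))=\lim_{n\to\infty}E(\phi_n)=\tfrac12\xi(u_+).\qedhere
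$$
\end{proof}

We close this section with a localized virial identity, the time-dependent counterpart of the Poho\v{z}aev identity \cite[Proposition 3.4]{BS}. For $R\ge4$ let $\omega_R(r):=\int_0^rs(1-\chi(s/R))\,ds$. This function equals $r^2/2$ for $r\le R$ and is constant for $r\ge2R$. Moreover $0\le\omega_R'\le r$ and $\omega_R''\le1$. Define
$$
\cV_R(u):=\Im\int_{\R^N}\omega_R'\,\bar u\,\partial_ru\,dx,\qquad P(u):=\xi(u)-\lambda\frac{2\gamma}p\|u\|_p^p .
$$
Lemma \ref{L:space}(a) gives
\begin{equation}\label{eq:Vbound}
|\cV_R(u)|\le\xi(u)^{1/2}\|\omega_R'u\|_2 .
\end{equation}

\begin{Prop}\label{P:virial}
Every solution satisfies $\frac d{dt}\int\omega_R|u|^2dx=2\cV_R(u)$ and $\frac d{dt}\cV_R(u)=2P(u)+\cR_R(u)$, where
\begin{align*}
\cR_R(u):=\int_{|x|>R}\Big[&2(\omega_R''-1)|\partial_ru|^2+2\Big(\frac{\omega_R'}r-1\Big)\big(|\nabla u+iAu|^2-|\partial_ru|^2+V|u|^2\big)\\
&-\frac12(\Delta^2\omega_R)|u|^2-\lambda\frac{p-2}p(\Delta\omega_R-N)|u|^p\Big]dx .
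\end{align*}
\end{Prop}

\begin{proof}
For any real radial multiplier $\omega$ as in Lemma \ref{L:space}(a),
\begin{equation}\label{eq:flux}
\frac d{dt}\int\omega|u|^2dx=2\Im\xi(u,\omega u)=2\Im\int\omega'\,\bar u\,\partial_ru\,dx,
\end{equation}
where the last equality extends from test functions by density. This proves the first identity.

Let $\Lambda:=\omega_R'\partial_r+\frac12\Delta\omega_R$. This operator is skew-symmetric and bounded from $X^1$ to $L^2$, and $\cV_R(u)=\Im(\Lambda u,u)$.

\textbf{Step 1.} \textit{The linear part.}
Let $\cR^0$ be the Hermitian form given by the quadratic terms of $\cR_R$. We claim that
$$
\cB(u,w):=(Lu,\Lambda w)+(\Lambda u,Lw)-2\xi(u,w)-\cR^0(u,w)
$$
vanishes on $D(L)$. We have $L=-\partial_r^2-\frac{N-1}r\partial_r+r^{-2}\big(H-\frac{(N-2)^2}4\big)$, and $\Lambda$ acts only on $r$. Integration by parts in $r$ therefore proves the claim on $C_0^\infty(\R^N\setminus\{0\})$.

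If $u\in D(L)$, then $\Delta(\chi(\cdot/\eps)u)\in L^2$ by Lemma \ref{L:space}(a). Thus $\chi(\cdot/\eps)u\in H^2$, and this function is a limit of test functions in the graph norm of $L$. Since $\cB$ is local, it follows that $\cB(u,w)=0$ whenever one of $u,w\in D(L)$ vanishes near the origin.

It remains to compute $\cB(u,u)$ for $u\in D(L)$ supported in $\{|x|\le R\}$. Then $\cR^0(u,u)=0$ and $\Lambda u=\frac d{ds}U_su|_{s=0}$ in $L^2$, where $U_su:=e^{Ns/2}u(e^s\cdot)$. Homogeneity gives $(Lu,U_su)=e^{2s}(U_{-s}u,Lu)$. Differentiating at $s=0$, we get $\cB(u,u)=0$.

\textbf{Step 2.} \textit{The nonlinear part.}
By density, $2\Re(f_k(u),\Lambda u)=\int\Delta\omega_R\,(f_k(u)\bar u-2F_k(u))\,dx$ for $u\in X^1$. Hence the approximations $u_k$ from the proof of Proposition \ref{P:LWP} satisfy
\begin{align*}
\frac d{dt}\cV_R(u_k)&=2\Re\big(Lu_k-\lambda f_k(u_k),\Lambda u_k\big)\\
&=2\xi(u_k)+\cR^0(u_k,u_k)-\lambda\int\Delta\omega_R\big(f_k(u_k)\bar u_k-2F_k(u_k)\big)dx .
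\end{align*}
We integrate in time and let $k\to\infty$, using \eqref{eq:approx} and dominated convergence. As $N(p-2)=4\gamma$, this proves the second identity near any given time.
\end{proof}

\section{Profile decomposition of minimizing sequences}\label{sect:4}

For a sequence $(y_n)\subset\R^N$ write $\tau_ng:=g(\cdot-y_n)$. If $|y_n|\to\infty$, then
\begin{equation}\label{eq:far}
\xi(\chi\tau_ng)\to\|\nabla g\|_2^2\quad\mbox{and}\quad(1-\chi)\tau_ng\to0\ \mbox{ in }L^2\cap L^p,\qquad g\in H^1 .
\end{equation}
Indeed, this is clear for $g\in C_0^\infty(\R^N)$, and the maps $g\mapsto\chi\tau_ng$ are uniformly bounded from $H^1$ to $X^1$. It follows that $C_L\ge C_\infty$, that is,
\begin{equation}\label{eq:compare}
\Theta_L\le\Theta_\infty .
\end{equation}

The first lemma is a version of the splitting in \cite[Theorem 4.8]{BS} for arbitrary bounded sequences. Here the profile solves no elliptic equation, so its $H^1$ regularity is obtained from the cut-off $\chi$.

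\begin{Lem}\label{L:split}
Let $(u_n)$ be bounded in $X^1$, with $\liminf\|u_n\|_p>0$. Along a subsequence there are $y_n\in\R^N$ and $\phi\ne0$ such that $u_n(\cdot+y_n)\to\phi$ in $L^p_\loc$ and one of the following holds:
\begin{itemize}
\item[(i)] $y_n=0$ and $\phi\in X^1$; we then put $\phi_n:=\phi$ and $\xi_*:=\xi$;
\item[(ii)] $|y_n|\to\infty$ and $\phi\in H^1$; we then put $\phi_n:=\chi\tau_n\phi$ and $\xi_*:=\xi_\infty$.
\end{itemize}
In both cases
\begin{equation}\label{eq:split}
\xi(u_n)=\xi_*(\phi)+\xi(u_n-\phi_n)+o(1),\qquad\|u_n\|_\ell^\ell=\|\phi\|_\ell^\ell+\|u_n-\phi_n\|_\ell^\ell+o(1),\quad\ell\in\{2,p\}.
\end{equation}
\end{Lem}

\begin{proof}
If $(u_n)$ has a nonzero weak limit point in $X^1$, we are in case (i), and the splitting of $\xi$ is immediate.

Otherwise $u_n\to0$ in $L^p_\loc$. Then $(\chi u_n)$ is bounded in $H^1$ and does not tend to $0$ in $L^p$. Lions' lemma \cite[Lemma I.1]{Lions} gives $y_n$ such that $(\chi u_n)(\cdot+y_n)\weakto\phi\ne0$ in $H^1$, and necessarily $|y_n|\to\infty$. For $g\in C_0^\infty(\R^N)$ we have $\xi(u_n,\chi\tau_ng)\to(\nabla\phi,\nabla g)$, because $A$ and $V$ tend to $0$ uniformly on the support of $\tau_ng$. By density this holds for $g=\phi$. Together with \eqref{eq:far}, it gives the splitting of $\xi$.

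In both cases the Lebesgue norms split by the Brezis--Lieb lemma \cite{BrezisLieb}.
\end{proof}

\begin{Lem}\label{L:weak}
Let $I\ni0$ be a compact interval and let $(u_n)$ be solutions which are bounded in $C(I;X^1)$. Suppose that either $y_n=0$ or $|y_n|\to\infty$, and that $u_n(0,\cdot+y_n)\to\phi$ in $L^p_\loc$. Then $u_n(\cdot,\cdot+y_n)\to v$ in $C(I;L^p_\loc)$, where $v$ is the solution with $v(0)=\phi$ of \eqref{eq:main} in the first case, and of the limiting problem in the second.
\end{Lem}

\begin{proof}
By \eqref{eq:holder} and Lemma \ref{L:space}, the sequence is relatively compact in $C(I;L^p_\loc)$. Its limit points lie in $L^\infty(I;X^1)$ in the first case and in $L^\infty(I;H^1)$ in the second. In the second case $\tau_n^{-1}L\tau_ng\to-\Delta g$ in $L^2$ for $g\in C_0^\infty(\R^N)$. Hence each limit point is a weak solution of the stated equation, and Proposition \ref{P:LWP} identifies it.
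\end{proof}

We next compare the two linear flows far from the origin, globally in time. The magnetic potential produces a phase shift which does not vanish in the limit. We account for it by a correction of Dollard type \cite{Dollard}.

\begin{Lem}\label{L:linear}
Let $|y_n|\to\infty$, $\phi\in L^2$ and $G\in W'(\R)$. Then
$$
\|(e^{-itL}-e^{it\Delta})\tau_n\phi\|_{W(\R)}\to0,\qquad\|(\cD-\cD_\infty)\tau_nG\|_{W(\R)}\to0 .
$$
\end{Lem}

\begin{proof}
For $G\in L^1(\R;L^2)$ the second claim follows from the first, by Minkowski's inequality and dominated convergence. It extends to $W'(\R)$ by density and Proposition \ref{P:Str}.

For the first claim we may assume that $y_n/|y_n|\to\theta_0$, and consider only $t\ge0$. Since $N\ge2$, we may also assume, by density, that the unitary Fourier transform $\hat\phi$ belongs to $C_0^\infty(\R^N\setminus\R\theta_0)$.

\textbf{Step 1.} \textit{Bounded times.}
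We have
$$
|(i\partial_t-L)(\chi\tau_ne^{it\Delta}\phi)|\lesssim(1+|x|)^{-1}\,\tau_n\big(|e^{it\Delta}\phi|+|\nabla e^{it\Delta}\phi|\big).
$$
The right-hand side tends to $0$ in $L^1([0,T];L^2)$ for every $T$. By Proposition \ref{P:Str} and \eqref{eq:far},
\begin{equation}\label{eq:short}
(e^{-itL}-e^{it\Delta})\tau_n\phi\to0\quad\mbox{in }W([0,T])\cap C([0,T];L^2).
\end{equation}

\textbf{Step 2.} \textit{Large times.}
For $\zeta$ near the support of $\hat\phi$, $s\ge0$ and large $n$, we have $|y_n+2s\zeta|\gtrsim|y_n|+s$. Put
$$
\Psi_n(t,\zeta):=\int_0^t2\zeta\cdot A(y_n+2s\zeta)\,ds .
$$
The integrand and its $\zeta$-derivatives of order at most two are $O(|y_n|^{-1})$. Since $x\cdot A(x)=0$, the integrand equals $-s^{-1}y_n\cdot A(y_n+2s\zeta)$, so the same quantities are also $O(|y_n|s^{-2})$. Splitting the integral at $s=|y_n|$, we see that $g_n(t,\cdot):=e^{-i\Psi_n(t,\cdot)}\hat\phi$ is bounded in $C^2$, uniformly in $n$ and $t$. Define
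$$
Z_n(t,x):=(2it)^{-\frac N2}e^{it|\zeta|^2}g_n(t,\zeta),\qquad\zeta=\frac{x-y_n}{2t}.
$$
The function $Z_n(t)$ is of class $C^2$ and has compact support, on which $|x|\gtrsim t$. Write $L=-\Delta-2iA\cdot\nabla+V_1$, where $|V_1|\lesssim|x|^{-2}$. A computation gives
$$
(i\partial_t-L)Z_n=(2it)^{-\frac N2}e^{it|\zeta|^2}\Big[i\partial_tg_n-2\zeta\cdot A(x)g_n+\frac1{4t^2}\Delta_\zeta g_n+\frac itA(x)\cdot\nabla_\zeta g_n-V_1(x)g_n\Big].
$$
The first two terms cancel, so $\|(i\partial_t-L)Z_n\|_2\lesssim t^{-2}$. Also $\|Z_n(t)\|_p^q=Ct^{-2}$.

For fixed $T\ge1$ we have $\Psi_n(T,\cdot)\to0$ uniformly. By \eqref{eq:short} and the explicit formula for $e^{iT\Delta}$,
$$
\lim_{n\to\infty}\|e^{-iTL}\tau_n\phi-Z_n(T)\|_2=\|(e^{i|\cdot|^2/4T}-1)\phi\|_2\lesssim T^{-1}.
$$
Proposition \ref{P:Str} now yields $\limsup_n\|e^{-itL}\tau_n\phi\|_{W([T,\infty))}\lesssim T^{-1/q}$. The norm $\|e^{it\Delta}\tau_n\phi\|_{W([T,\infty))}$ does not depend on $n$ and tends to $0$ as $T\to\infty$. Together with \eqref{eq:short}, this proves the lemma.
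\end{proof}

For the limiting problem we rely on the following known result.

\begin{Th}[\cite{GV,Nakanishi} for $\lambda=-1$; \cite{DR,Dinh} for $\lambda=1$]\label{Th:free}
Assume (H4), and let $v\in C(\R;H^1)$ solve $i\partial_tv=-\Delta v-\lambda f(v)$. If $\lambda=1$, assume also that $\sup_t\Theta(v(t))<\Theta(Q_\infty)$. Then $v$ scatters in $H^1$ in both directions.
\end{Th}

Such a solution tends to $0$ in $L^p$ as $|t|\to\infty$. By Lemma \ref{L:small} it belongs to $W(\R)$.

Fix $\beta>0$, with $\beta<\Theta_L$ if $\lambda=1$. We call a solution \textit{admissible} on $I$ if $\Theta(u(t))\le\beta$ for all $t\in I$. Let $J:=E+\frac12M$. By \eqref{eq:GN2} and $\gamma>1$, there is $\kappa>0$ such that
\begin{equation}\label{eq:coercive}
J(u)\ge\kappa\|u\|^2\quad\mbox{and}\quad P(u)\ge\kappa\,\xi(u)\qquad\mbox{whenever }\Theta(u)\le\beta .
\end{equation}
By \eqref{eq:compare}, the same holds for the limiting problem. For $e\ge0$ define
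$$
\cS(e):=\sup\big\{\|u\|_{W(I)}:\ I\mbox{ is a compact interval},\ u\mbox{ is admissible on }I,\ J(u)\le e\big\},
$$
and let $c:=\sup\{e\ge0:\ \cS(e)<\infty\}$. Our aim is to show that $c=\infty$.

\begin{Th}\label{Th:compact}
Suppose that $c<\infty$. Let $u_n$ be admissible solutions on $I_n=[a_n,b_n]\ni0$ such that
$$
\limsup_{n\to\infty}J(u_n)\le c,\quad\liminf_{n\to\infty}\|u_n(0)\|_p>0,\quad\|u_n\|_{W([a_n,0])}\to\infty,\quad\|u_n\|_{W([0,b_n])}\to\infty .
$$
Then, along a subsequence,
\begin{itemize}
\item[(a)] $u_n(0)$ converges in $X^1$ to some $\phi\ne0$;
\item[(b)] the solution $v$ with $v(0)=\phi$ is global and admissible, and it lies neither in $W((-\infty,0])$ nor in $W([0,\infty))$.
\end{itemize}
\end{Th}

\begin{proof}
\textbf{Step 1.} \textit{The profile and the remainder.}
By \eqref{eq:coercive}, $u_n$ is bounded in $C(I_n;X^1)$. Hence $a_n\to-\infty$ and $b_n\to\infty$. Apply Lemma \ref{L:split} to $(u_n(0))$. By Lemma \ref{L:weak}, $u_n(t,\cdot+y_n)\to v(t)$ in $L^p_\loc$, locally uniformly in $t$. Here $v$ is a global solution with $v(0)=\phi$, of \eqref{eq:main} in case (i) and of the limiting problem in case (ii). By Fatou's lemma, $v$ is admissible. Write $J_*:=J$ in case (i) and $J_*:=J_\infty$ in case (ii). By \eqref{eq:coercive}, $J_*(\phi)>0$ and $v$ is bounded in its energy space.

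Let $w_n$ be the maximal solution of \eqref{eq:main} with $w_n(0)=u_n(0)-\phi_n$. By \eqref{eq:split}, there is $\delta>0$ such that, for large $n$,
\begin{equation}\label{eq:gain}
J(w_n)=J(u_n)-J_*(\phi)+o(1),\qquad M(w_n)^\sigma\le(1-\delta)M(u_n)^\sigma,\qquad\Theta(w_n(0))<\beta .
\end{equation}
If (i) holds and $J(\phi)\ge c$, then $\kappa\|w_n(0)\|^2\le J(w_n)\le o(1)$, which is (a).

In every other case $v\in W(\R)$. This follows from the definition of $c$ in case (i), and from \eqref{eq:compare} and Theorem \ref{Th:free} in case (ii). In Steps 2 and 3 we show that $v\in W(\R)$ is impossible.

\textbf{Step 2.} \textit{Superposition.}
Let $I_n'\ni0$ be the largest subinterval of $I_n$ on which $w_n$ exists and is admissible. By \eqref{eq:coercive}, $w_n$ is bounded in $C(I_n';X^1)$, so $I_n'$ is compact. Since $\limsup J(w_n)<c$, the sequence $(w_n)$ is bounded in $W(I_n')$.

Put $v_n:=\tau_nv$, and let
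$$
h_n(t):=\mathbf 1_{I_n'}(t)\,\|f(v_n+w_n)(t)-f(v_n(t))-f(w_n(t))\|_{p'} .
$$
We use the pointwise bound $|f(a+b)-f(a)-f(b)|\lesssim|a|(|a|+|b|)^{p-2}$. Fix $t$. Along the indices $n$ with $t\in I_n'$, Lemma \ref{L:weak} gives $w_n(t,\cdot+y_n)\to0$ in $L^p_\loc$. So the contribution of a ball $B(y_n,\rho)$ to $h_n(t)$ tends to $0$, while its complement contributes at most $C\|v(t)\|_{L^p(|x|>\rho)}$. Thus $h_n(t)\to0$.

The functions $h_n$ are uniformly bounded, so $h_n\to0$ in $L^{q'}([-T,T])$ for every $T$. Moreover
$$
h_n(t)\lesssim\|v(t)\|_p\big(\|v(t)\|_p+\|w_n(t)\|_p\big)^{q-2}\quad\mbox{on }I_n',
$$
and H\"older's inequality gives $\|h_n\|_{L^{q'}(|t|>T)}\lesssim\|v\|_{L^q(|t|>T;L^p)}$, uniformly in $n$. Hence $h_n\to0$ in $L^{q'}(\R)$.

Next, $v_n-e^{-itL}\phi_n-i\lambda\cD f(v_n)$ vanishes in case (i). In case (ii) it tends to $0$ in $W(\R)$, by \eqref{eq:far} and Lemma \ref{L:linear} with $G=f(v)$. Therefore Lemma \ref{L:stab} applies on $I_n'$ to $z_n:=v_n+w_n$ and the data $u_n(0)$. It gives
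\begin{equation}\label{eq:super}
\|u_n-v_n-w_n\|_{W(I_n')}+\sup_{I_n'}\|u_n(t)-v_n(t)-w_n(t)\|_p\to0 .
\end{equation}

\textbf{Step 3.} \textit{The remainder stays admissible.}
We claim that $\|u_n(t)-v_n(t)\|_p^p\le\|u_n(t)\|_p^p+o(1)$ uniformly on $I_n$. It suffices to check this along sequences $t_n\in I_n$ with $|t_n|\to\infty$ or $t_n\to t$. In the first case $\|v(t_n)\|_p\to0$. In the second case the Brezis--Lieb lemma gives
$$
\|u_n(t_n)-v_n(t_n)\|_p^p=\|u_n(t_n)\|_p^p-\|v(t)\|_p^p+o(1).
$$
This proves the claim. With \eqref{eq:gain} and \eqref{eq:super}, it yields $\sup_{I_n'}\Theta(w_n(t))\le(1-\delta)\beta+o(1)$. By maximality, $I_n'=I_n$ for large $n$. Then \eqref{eq:super} shows that $(u_n)$ is bounded in $W(I_n)$, contrary to the assumption. This proves (a).

\textbf{Step 4.} \textit{Proof of (b).}
We already know that $v$ is global and admissible. If $v\in W([0,\infty))$, then Lemma \ref{L:stab} with $z_n=v$ shows that $(u_n)$ is bounded in $W([0,b_n])$, which is false. The other half-line is treated in the same way.
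\end{proof}

\section{Scattering of solutions}\label{sect:5}

\begin{Lem}\label{L:critical}
If $c<\infty$, then there is a global admissible solution $u\ne0$ such that $\{u(t):t\ge0\}$ is relatively compact in $X^1$.
\end{Lem}

\begin{proof}
Let $\eta$ be given by Lemma \ref{L:small} for $m=(c+1)/\kappa$. Choose admissible solutions $u_n$ on compact intervals $I_n$ with $J(u_n)\le c+\frac1n$ and $\|u_n\|_{W(I_n)}\to\infty$. Divide $I_n$ into three intervals with equal $W$ norms. For large $n$ the middle one contains a time at which $\|u_n\|_p>\eta$, and we translate this time to $0$. Theorem \ref{Th:compact} gives a global admissible solution $u$ with $J(u)\le c$, whose $W$ norm is infinite on both half-lines.

Let $t_n\to\infty$. If $\limsup\|u(t_n)\|_p>0$, then Theorem \ref{Th:compact}, applied to $u(t_n+\cdot)$ on sufficiently long intervals, gives a convergent subsequence of $(u(t_n))$.

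It remains to exclude that $\|u(t_n)\|_p\to0$. In that case, by Lemma \ref{L:small}, there is a first time $s_n>t_n$ with $\|u(s_n)\|_p=\eta$. By Theorem \ref{Th:compact} and Lemma \ref{L:weak}, a subsequence of $u(s_n+\cdot)$ converges in $L^p_\loc$, locally uniformly in time, to a solution $v\notin W((-\infty,0])$. If $s_n-t_n\to\infty$, then $\|v(t)\|_p\le\eta$ for all $t\le0$, which contradicts Lemma \ref{L:small}. If a subsequence of $s_n-t_n$ has a finite limit $s$, then $v(-s)=0$. Hence $v=0$, again a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th:1}(a), (b)]
Suppose that $c<\infty$, and let $u$ be given by Lemma \ref{L:critical}. The closure of its forward orbit is compact and, by conservation of mass, does not contain $0$. By \eqref{eq:GN}, $\xi$ is positive on this set. So \eqref{eq:coercive} gives $P(u(t))\ge\delta>0$ for $t\ge0$. Moreover
$$
|\cR_R(u(t))|\lesssim\int_{|x|>R}|\nabla u(t)|^2+|u(t)|^2+|u(t)|^p\,dx .
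$$
By compactness and Lemma \ref{L:space}, the right-hand side tends to $0$ as $R\to\infty$, uniformly in $t\ge0$. For a large fixed $R$, Proposition \ref{P:virial} then gives $\frac d{dt}\cV_R(u)\ge\delta$ on $[0,\infty)$. This contradicts \eqref{eq:Vbound}.

Hence $c=\infty$ for every allowed $\beta$. Let $u$ be a maximal solution which is admissible on some $[t_0,T_+)$. By \eqref{eq:coercive} it is bounded in $X^1$ there, so $T_+=\infty$. Moreover $\|u\|_{W([t_0,\infty))}\le\cS(J(u))<\infty$. By Proposition \ref{P:upgrade}, $u$ scatters forward.

If $\lambda=-1$, then every solution is bounded in $X^1$, so it is admissible for some $\beta$. This proves (a). If $\lambda=1$ and $\limsup_{t\to T_+}\Theta(u(t))<\Theta_L$, we take $\beta$ between these two numbers. Conversely, if $u$ scatters forward, then $\|u(t)\|_p\to0$, and so $\Theta(u(t))\to0$. This proves (b).
\end{proof}

\section{Further properties of the flow}\label{sect:6}

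\subsection{Solutions below the ground state scatter}

\begin{proof}[Proof of Theorem \ref{Th:1}(c)]
Put $y(t):=\Theta(u(t))/\Theta_L$. By \eqref{eq:GN2},
\begin{equation}\label{eq:trap}
M(u)^\sigma\xi(u(t))\ge\frac{2\gamma}p\Theta_L\,y(t)^{1/\gamma},\qquad M(u)^\sigma E(u)\ge\frac{\Theta_L}p\big(\gamma y(t)^{1/\gamma}-y(t)\big).
\end{equation}
The function $\gamma y^{1/\gamma}-y$ equals $\gamma-1$ at $y=1$. So the first condition in \eqref{eq:below} keeps $y(t)$ outside a fixed neighbourhood of $1$, and the second gives $y(0)<1$. By continuity $\sup_ty(t)<1$, and part (b) applies in both directions.
\end{proof}

\subsection{The asymptotic state is a free wave in \texorpdfstring{$H^1(\R^N)$}{H1}}

\begin{proof}[Proof of Theorem \ref{Th:1}(d)]
The operator $\Omega:=\cF_\infty^{-1}\cF_L$ is unitary on $L^2$ and satisfies $\Omega L=-\Delta\Omega$. Hence it maps $X^1$ isometrically onto $H^1$. By \eqref{eq:repr},
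\begin{equation}\label{eq:Omega}
\|e^{-itL}\phi-e^{it\Delta}\Omega\phi\|_2\to0\quad\mbox{as }t\to\infty,\qquad\phi\in L^2 .
\end{equation}
This proves the first claim, with $v_+:=\Omega u_+$.

Let $N\ge3$, so that $H^1\subset X^1$. We must show that \eqref{eq:Omega} holds in the norm of $X^1$ for $\phi\in X^1$. By density we may take $\phi\in D(L)$. For $g\in H^1$ we have $\||x|^{-1}e^{it\Delta}g\|_2\to0$. This follows from the dispersive estimate for Schwartz functions, and from Hardy's inequality in general. Thus $\|e^{it\Delta}\Omega\phi\|\to\|\Omega\phi\|_{H^1}=\|\phi\|$. By \eqref{eq:Omega}, the scalar product of the two waves in $X^1$ satisfies
$$
\big(e^{-itL}(1+L)\phi,e^{it\Delta}\Omega\phi\big)\to\big(\Omega(1+L)\phi,\Omega\phi\big)=\|\phi\|^2 .
$$
Expanding the square, we get $\|e^{-itL}\phi-e^{it\Delta}\Omega\phi\|\to0$.
\end{proof}

\subsection{Every free wave occurs exactly once}

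\begin{proof}[Proof of Theorem \ref{Th:1}(e)]
It suffices to show that $u_0\mapsto u_+$ is a bijection of $X^1$. By Section \ref{sect:5}, all solutions lie in $W(\R)$. Suppose that $u$ and $\tilde u$ have the same state $u_+$. Apply Proposition \ref{P:Str} and \eqref{eq:nonlin} backward from a time which tends to $\infty$. For large $T$ this gives $\|u-\tilde u\|_{W([T,\infty))}\le\frac12\|u-\tilde u\|_{W([T,\infty))}$. Hence $u=\tilde u$.

Now let $u_+\in X^1$ be given, and put $\eps(t):=\|e^{-isL}u_+\|_{W([t,\infty))}$. The solutions with $u_n(n)=e^{-inL}u_+$ are uniformly bounded in $X^1$, and
$$
\|u_n\|_{W([t,n])}\le\eps(t)+C\|u_n\|_{W([t,n])}^{q-1}.
$$
For large $t$ and all $n\ge t$, continuity gives $\|u_n\|_{W([t,n])}\le2\eps(t)$, and hence $\|u_n(t)-e^{-itL}u_+\|_2\lesssim\eps(t)^{q-1}$. Let $u_0$ be a weak limit point of $(u_n(0))$. By Lemma \ref{L:weak} and Fatou's lemma, the solution with datum $u_0$ satisfies the same $L^2$ bound. Its scattering state is therefore $u_+$.
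\end{proof}

\section{Existence of non-scattering solutions}\label{sect:7}

\begin{proof}[Proof of Theorem \ref{Th:2}(a)]
If $V\ge0$, the diamagnetic inequality gives $\xi(u)\ge\|\nabla|u|\|_2^2$. So $C_L\le C_\infty$, and equality follows from \eqref{eq:compare}.

Suppose that $V<0$ on a set of positive measure. By homogeneity, $V$ has a Lebesgue point $\theta_0\in\Sp$ with $V(\theta_0)<0$. For large $\rho$ put $g_\rho:=\chi\,Q_\infty(\cdot-\rho\theta_0)$ and $u_\rho:=e^{-iA(\rho\theta_0)\cdot x}g_\rho$. The function $Q_\infty$ and its gradient decay exponentially, and $|A(x)-A(\rho\theta_0)|\lesssim\rho^{-2}|x-\rho\theta_0|$ on $B(\rho\theta_0,\rho/2)$. Therefore
$$
\xi(u_\rho)=\int|\nabla g_\rho|^2+\big(|A-A(\rho\theta_0)|^2+V\big)g_\rho^2\,dx=\|\nabla Q_\infty\|_2^2+\frac{V(\theta_0)}{\rho^2}\|Q_\infty\|_2^2+o(\rho^{-2}).
$$
The $L^2$ and $L^p$ norms of $u_\rho$ differ from those of $Q_\infty$ by exponentially small terms. Hence $C_L>C_\infty$, that is, $\Theta_L<\Theta_\infty$.

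By scaling, choose $u_n$ with $\xi(u_n)=M(u_n)=1$ and $\|u_n\|_p^p\to C_L$. Apply Lemma \ref{L:split}, and let $s:=\xi_*(\phi)\in(0,1]$. Then \eqref{eq:split} gives $C_L\le C_*s^\gamma+C_L(1-s)^\gamma$, where $C_*=C_L$ in case (i) and $C_*=C_\infty$ in case (ii). Since $\gamma>1$, this forces $s=1$ and case (i). Thus $\|\phi\|_p^p=C_L$, and $\phi$ is an optimizer of \eqref{eq:GN}.

Choose $a,b>0$ so that $Q:=a\phi(b\,\cdot)$ satisfies $p\,\xi(Q)=2\gamma\|Q\|_p^p$ and $pM(Q)=(p-2\gamma)\|Q\|_p^p$. The Euler--Lagrange equation then reads $LQ+Q=f(Q)$, so $e^{it}Q$ solves \eqref{eq:main}. Equality in \eqref{eq:GN2} gives $\Theta(Q)=\Theta_L$, and the values of $M(Q)^\sigma\xi(Q)$ and $M(Q)^\sigma E(Q)$ follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th:2}(b)]
With Proposition \ref{P:virial} at hand, we can follow Glassey \cite{Glassey} and Du, Wu and Zhang \cite{DWZ}. The assumptions give
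$$
\Theta(u_0)=pM(u_0)^\sigma\big(\tfrac12\xi(u_0)-E(u_0)\big)>\Theta_L .
$$
By \eqref{eq:trap} and continuity, $\Theta(u(t))>\Theta_L$ for all $t$. Since $P=2E-\frac{2(\gamma-1)}p\|\cdot\|_p^p$, there is $\delta>0$ such that $P(u(t))\le-\delta$ for all $t$. The gradient terms in $\cR_R$ are nonpositive, so
$$
\cR_R(u)\le CR^{-2}M(u)+C\int_{|x|>R}|u|^p\,dx .
$$
Whenever $\cR_R(u)\le\delta$ on $[0,T]$, Proposition \ref{P:virial} and \eqref{eq:Vbound} give
\begin{equation}\label{eq:glassey}
0\le\int\omega_R|u_0|^2dx+2T\xi(u_0)^{1/2}\|\omega_R'u_0\|_2-\delta T^2 .
\end{equation}

Suppose that $|x|u_0\in L^2$ and $T_+=\infty$. For each $T$, \eqref{eq:glassey} holds with $R$ large enough. Since $\omega_R\le r^2/2$ and $\omega_R'\le r$, this is absurd for large $T$.

For general data, suppose that $u$ is bounded in $X^1$ on $[0,T_+)$, so that $T_+=\infty$. By \eqref{eq:flux} with $\omega=\chi(2\,\cdot/R)$,
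$$
\int_{|x|>R}|u(t)|^2dx\le\int_{|x|>R/2}|u_0|^2dx+\frac{Ct}R .
$$
By interpolation with Lemma \ref{L:space}(c), there is $\eps>0$ such that $\cR_R(u)\le\delta$ on $[0,\eps R]$ for all large $R$. By dominated convergence, $\int\omega_R|u_0|^2dx=o(R^2)$ and $\|\omega_R'u_0\|_2=o(R)$. Hence \eqref{eq:glassey} fails for $T=\eps R$ and large $R$, a contradiction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AN} T. Akahori, H. Nawa, \emph{Blowup and scattering problems for the nonlinear Schr\"odinger equations}, Kyoto J. Math. 53 (2013).

\bibitem{BS} B. Bieganowski, D. Strzelecki, \emph{Nonlinear scalar field equations with a critical Hardy potential}, arXiv preprint, November 2025.

\bibitem{Bourgain} J. Bourgain, \emph{Global wellposedness of defocusing critical nonlinear Schr\"odinger equation in the radial case}, J. Amer. Math. Soc. 12 (1999).

\bibitem{BrezisLieb} H. Brezis, E. Lieb, \emph{A relation between pointwise convergence of functions and convergence of functionals}, Proc. Amer. Math. Soc. 88 (1983).

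\bibitem{BDG} L. Bruneau, J. Derezi\'nski, V. Georgescu, \emph{Homogeneous Schr\"odinger operators on half-line}, Ann. Henri Poincar\'e 12 (2011).

\bibitem{BGTV} N. Burq, V. Georgiev, N. Tzvetkov, N. Visciglia, \emph{$H^1$ scattering for mass-subcritical NLS with short-range nonlinearity and initial data in $\Sigma$}, Ann. Henri Poincar\'e 24 (2023).

\bibitem{BPST} N. Burq, F. Planchon, J. Stalker, A. S. Tahvildar-Zadeh, \emph{Strichartz estimates for the wave and Schr\"odinger equations with the inverse-square potential}, J. Funct. Anal. 203 (2003).

\bibitem{Cazenave} T. Cazenave, \emph{Semilinear Schr\"odinger Equations}, Courant Lecture Notes 10, AMS, 2003.

\bibitem{CK} M. Christ, A. Kiselev, \emph{Maximal functions associated to filtrations}, J. Funct. Anal. 179 (2001).

\bibitem{Dinh} V. D. Dinh, \emph{A unified approach for energy scattering for focusing nonlinear Schr\"odinger equations}, Discrete Contin. Dyn. Syst. 40 (2020).

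\bibitem{Dollard} J. D. Dollard, \emph{Asymptotic convergence and the Coulomb interaction}, J. Math. Phys. 5 (1964).

\bibitem{DWZ} D. Du, Y. Wu, K. Zhang, \emph{On blow-up criterion for the nonlinear Schr\"odinger equation}, Discrete Contin. Dyn. Syst. 36 (2016).

\bibitem{DHR} T. Duyckaerts, J. Holmer, S. Roudenko, \emph{Scattering for the non-radial 3D cubic nonlinear Schr\"odinger equation}, Math. Res. Lett. 15 (2008).

\bibitem{DR} T. Duyckaerts, S. Roudenko, \emph{Going beyond the threshold: scattering and blow-up in the focusing NLS equation}, Comm. Math. Phys. 334 (2015).

\bibitem{FFFP} L. Fanelli, V. Felli, M. A. Fontelos, A. Primo, \emph{Time decay of scaling critical electromagnetic Schr\"odinger flows}, Comm. Math. Phys. 324 (2013).

\bibitem{FGLV} L. Fanelli, V. Georgiev, S. Lucente, N. Visciglia, \emph{Scattering for the defocusing two-dimensional NLS with an Aharonov--Bohm magnetic potential}, arXiv:2611.33967.

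\bibitem{FXC} D. Fang, J. Xie, T. Cazenave, \emph{Scattering for the focusing energy-subcritical nonlinear Schr\"odinger equation}, Sci. China Math. 54 (2011).

\bibitem{GaoXu} X. Gao, C. Xu, \emph{Scattering theory for NLS with inverse-square potential in 2D}, arXiv:1909.03572.

\bibitem{GV} J. Ginibre, G. Velo, \emph{Scattering theory in the energy space for a class of nonlinear Schr\"odinger equations}, J. Math. Pures Appl. 64 (1985).

\bibitem{Glassey} R. T. Glassey, \emph{On the blowing up of solutions to the Cauchy problem for nonlinear Schr\"odinger equations}, J. Math. Phys. 18 (1977).

\bibitem{JZ} Q. Jia, J. Zhang, \emph{Strichartz estimates for the Schr\"odinger equation in high dimensional critical electromagnetic fields}, arXiv:2412.02296.

\bibitem{KM} C. E. Kenig, F. Merle, \emph{Global well-posedness, scattering and blow-up for the energy-critical, focusing, non-linear Schr\"odinger equation in the radial case}, Invent. Math. 166 (2006).

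\bibitem{KMVZZ} R. Killip, C. Miao, M. Visan, J. Zhang, J. Zheng, \emph{Sobolev spaces adapted to the Schr\"odinger operator with inverse-square potential}, Math. Z. 288 (2018).

\bibitem{KMVZ} R. Killip, J. Murphy, M. Visan, J. Zheng, \emph{The focusing cubic NLS with inverse-square potential in three space dimensions}, Differential Integral Equations 30 (2017).

\bibitem{LL} J.-M. L\'evy-Leblond, \emph{Electron capture by polar molecules}, Phys. Rev. 153 (1967).

\bibitem{Lions} P.-L. Lions, \emph{The concentration-compactness principle in the calculus of variations. The locally compact case, part 2}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 1 (1984).

\bibitem{Liu} X. Liu, \emph{Global well-posedness and scattering for the mass-critical NLS with an inverse-square potential}, arXiv:2612.07336.

\bibitem{LMM} J. Lu, C. Miao, J. Murphy, \emph{Scattering in $H^1$ for the intercritical NLS with an inverse-square potential}, J. Differential Equations 264 (2018).

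\bibitem{MSZ} C. Miao, X. Su, J. Zheng, \emph{The $W^{s,p}$-boundedness of stationary wave operators for the Schr\"odinger operator with inverse-square potential}, Trans. Amer. Math. Soc. 376 (2023).

\bibitem{Mizutani} H. Mizutani, \emph{Remarks on endpoint Strichartz estimates for Schr\"odinger equations with the critical inverse-square potential}, J. Differential Equations 263 (2017).

\bibitem{MNN} D. Mukherjee, P. T. Nam, P.-T. Nguyen, \emph{Uniqueness of ground state and minimal-mass blow-up solutions for focusing NLS with Hardy potential}, J. Funct. Anal. 281 (2021).

\bibitem{Nakanishi} K. Nakanishi, \emph{Energy scattering for nonlinear Klein--Gordon and Schr\"odinger equations in spatial dimensions 1 and 2}, J. Funct. Anal. 169 (1999).

\bibitem{OSY} N. Okazawa, T. Suzuki, T. Yokota, \emph{Energy methods for abstract nonlinear Schr\"odinger equations}, Evol. Equ. Control Theory 1 (2012).

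\bibitem{RS} I. Rodnianski, W. Schlag, \emph{Time decay for solutions of Schr\"odinger equations with rough and time-dependent potentials}, Invent. Math. 155 (2004).

\bibitem{Suzuki16} T. Suzuki, \emph{Solvability of nonlinear Schr\"odinger equations with some critical singular potential via generalized Hardy--Rellich inequalities}, Funkcial. Ekvac. 59 (2016).

\bibitem{Suzuki19} T. Suzuki, \emph{Scattering theory for semilinear Schr\"odinger equations with an inverse-square potential via energy methods}, Evol. Equ. Control Theory 8 (2019).

\bibitem{Watson} G. N. Watson, \emph{A Treatise on the Theory of Bessel Functions}, 2nd ed., Cambridge Univ. Press, 1944.

\bibitem{Weinstein} M. I. Weinstein, \emph{Nonlinear Schr\"odinger equations and sharp interpolation estimates}, Comm. Math. Phys. 87 (1983).

\bibitem{YZZ} K. Yang, C. Zeng, X. Zhang, \emph{The uniqueness of the ground state and the dynamics of nonlinear Schr\"odinger equation with inverse square potential}, arXiv:2603.10338.

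\bibitem{ZZ} J. Zhang, J. Zheng, \emph{Scattering theory for nonlinear Schr\"odinger equations with inverse-square potential}, J. Funct. Anal. 267 (2014).

\bibitem{Zheng} J. Zheng, \emph{Focusing NLS with inverse square potential}, J. Math. Phys. 59 (2018).

\end{thebibliography}

\end{document}
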